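\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rKh}{\widetilde{\mathrm{Kh}}_{\mathrm{o}}}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title{Odd Khovanov torsion detects quasi-alternating pretzel links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-split pretzel link, with any number of strands, is quasi-alternating if and only if its integral odd Khovanov homology is torsion free. We also determine the torsion of the links $P(a,b,-c)$, which accounts for patterns observed by Shumakovitch. As a consequence, the Batson--Seed rank inequality fails for odd Khovanov homology in every characteristic other than $2$.
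\end{abstract}

\maketitle

\section{Introduction}

Quasi-alternating links were introduced by Ozsv\'ath and Szab\'o \cite{OS}. They form the smallest class of links which contains the unknot, and which contains $L$ whenever it contains the two smoothings $L_0,L_1$ of a crossing of $L$ and $\det L=\det L_0+\det L_1$. Since the definition is recursive, one needs an obstruction to show that a link is not in this class. Manolescu and Ozsv\'ath \cite{MO} proved that quasi-alternating links have thin Khovanov homology and thin knot Floer homology. Their reduced odd Khovanov homology is likewise thin and torsion free \cite[\S 5]{ORS}.

The first two obstructions are already incomplete for pretzel links, as $9_{46}=P(3,3,-3)$ shows. Champanerkar and Kofman \cite{CK} constructed families of quasi-alternating pretzel links, and Greene \cite{Gr} completed the classification by an argument which rests on Donaldson's diagonalization theorem.

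There has been evidence that the odd theory does better. Shumakovitch \cite{Sh} found by computer that the odd Khovanov homologies of $P(n,n,-n)$ and $P(n+1,n,-n)$ have torsion of order $n$ for small $n$. Migdail and Wehrli \cite{MW} studied the case $P(3,3,-3)$ through a module structure, and Ebert and Schelstraete \cite{ES} proved that $P(n,n,-n)$ has such torsion in general. This raises the question whether torsion in odd Khovanov homology is a complete obstruction for pretzel links.

The purpose of this paper is to show that it is. By Theorem \ref{thm:main}, \emph{a non-split pretzel link is quasi-alternating if and only if its odd Khovanov homology is torsion free.} We only use the constructive half of the classification, so we also get a combinatorial proof of the half which previously needed gauge theory.

For the proof we rewrite the odd Khovanov complex in terms of the Tait graph, in such a way that all signs come from one exterior algebra. Related descriptions by graphs and arrangements are due to Bloom \cite{Bl} and to Dancso and Licata \cite{DL}. Each twist region is then shortened by Gaussian elimination \cite{BN}. The resulting complex of a twist region, in which the same difference of dots occurs in every degree, appears in Sch\"utz \cite[\S 7]{Sc}. What remains is a mapping cone, whose torsion is that of a quotient of a truncated polynomial ring. The main step is to construct torsion classes in this quotient.

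Along the way we obtain the full torsion subgroup for $P(a,b,-c)$ in Theorem \ref{thm:three}. This includes both of Shumakovitch's families. The even Khovanov homology of these links was computed by Manion \cite{Ma}. Example \ref{ex:split} shows that the rank inequality of Batson and Seed \cite{BS} has no odd counterpart away from characteristic $2$.

\section{A recap of the reduced odd complex}

We follow \cite{ORS}. A \emph{state} of a link diagram is a choice of $0$- or $1$-smoothing at every crossing. For a state $A$, let $U(A)$ be the group of integer combinations of its circles with coefficient sum $0$. The reduced odd Khovanov complex has underlying group $\bigoplus_A\Lambda(U(A))$, where $\Lambda$ denotes the exterior algebra.

Changing one smoothing from $0$ to $1$ either merges two circles or splits one. A merge is assigned the homomorphism which identifies the two circles. A split is assigned left multiplication by the difference of the two new circles. The sign of this difference is fixed by an arrow at the crossing.

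These maps are multiplied by signs, subject to one condition for each two-dimensional face of the cube of states. If the two compositions around the face are non-zero, they must add up to $0$. Otherwise both vanish, and the face is a \emph{ladybug}: its two surgery arcs have interlaced endpoints on one circle. Up to orientation preserving homeomorphism of $S^2$ there are two types of ladybugs, exchanged by reversing one of the arrows. The product of the four signs must be $+1$ for one type and $-1$ for the other.

The cohomology $\rKh(L)$ is a link invariant, and the unreduced odd Khovanov homology is the direct sum of two shifted copies of it. So we only consider the reduced version. We ignore overall grading shifts. If $A$ has $m$ circles and $h$ smoothings of type $1$, then $\Lambda^r(U(A))$ has homological degree $h$ and quantum degree $q=h+m-1-2r$. A \emph{diagonal} is a level set of $q/2-h$.

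\section{Signs from the Tait graph}\label{sec:tait}

Take a connected diagram with a checkerboard shading, and orient the edges of its Tait graph. We identify a state with the set $A$ of edges at which the smoothing joins the two shaded regions. Its circles form the boundary of a neighbourhood of the spanning subgraph $A$. Call an edge \emph{rising} if it lies in $A$ when it has the $1$-smoothing, and \emph{falling} otherwise.

Let $P$ be the group of integer combinations of vertices with coefficient sum $0$, and let $\delta_e\in P$ be the head minus the tail of $e$. The $\delta_e$ with $e\in A$ span a direct summand $P_A$. The quotient $P/P_A$ is the group of combinations of components of $A$ with sum $0$.

Similarly, let $\Theta_A$ be the group of combinations of complementary regions of $A$ with sum $0$. Write $\theta_e$ for the region to the left of $e$ minus the region to the right. Then $\Theta_A$ is generated by the $\theta_e$ with $e\in A$, subject to the relations that at each vertex the incoming and the outgoing $\theta_e$ have the same sum. We have $\theta_e=0$ if $e\notin A$ or if $e$ is a bridge of $A$.

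Fix $\kappa=\pm1$. Each circle lies between a component $u$ and a region $v$, and sending it to $(u,\kappa v)$ gives an isomorphism
\[
U(A)\cong P/P_A\oplus\Theta_A,
\]
since the circles are the edges of a bipartite tree on the components and regions. Merges correspond to the obvious quotient maps. We choose the arrows so that a split at a rising edge multiplies by the left circle minus the right circle, which is $\kappa\theta_e$, and a split at a falling edge multiplies by $\delta_e$.

Let $F$ be free abelian on symbols $\varepsilon_f$, one for each falling edge. Let $\varepsilon_A$ be the product, in some order, of the $\varepsilon_f$ with $f\notin A$, and let $\omega_A$ generate the top exterior power of $P_A$. Left multiplication by $\omega_A\varepsilon_A$ identifies $\Lambda(U(A))$ with
\[
C(A)=\omega_A\varepsilon_A\,\Lambda(P\oplus\Theta_A)\subset\Lambda(P\oplus\Theta_A\oplus F).
\]
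If $e$ has the $0$-smoothing in $A$, define $d_e$ on $C(A)$ as left multiplication by
\[
\gamma_e=\begin{cases}
\delta_e & \text{if $e$ is rising and joins two components of $A$,}\\
\theta_e & \text{if $e$ is rising and does not,}\\
\varepsilon_e & \text{if $e$ is falling.}
\end{cases}
\]
The result is read in the new state. This is well defined: if $e$ is added, the relations of $\Theta_A$ still hold modulo $\theta_e$, and if $e$ is removed, we set $\theta_e=0$.

\begin{lemma}\label{lm:tait}
The group $C=\bigoplus_A C(A)$ with coboundary $\sum_e d_e$ is the reduced odd Khovanov complex.
\end{lemma}

\begin{proof}
Moving $\gamma_e$ past $\omega_A\varepsilon_A$ shows that $d_e$ is the merge or split map times a sign which only depends on $A$ and $e$. For the removal of a bridge, use $\omega_A=\pm\omega_{A-e}\delta_e$.

Consider a face given by edges $e,f$, and let $B$ be the set of the other edges present. If $\gamma_e$ and $\gamma_f$ do not depend on the order of the surgeries, the face anticommutes. Otherwise we may assume that $e$ is rising, and that its ends are connected in $B+f$ but not in $B$. Then there is $\lambda=\pm1$ with
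\[
\delta_e\equiv\lambda\delta_f \bmod P_B,\qquad \theta_e=-\lambda\theta_f\ \text{ in }\Theta_{B+e+f}.
\]
If $f$ is rising, the face anticommutes because $(\theta_f\delta_e+\theta_e\delta_f)\omega_B=0$.

If $f$ is falling, the face is a ladybug. All ladybugs arise in this way, since one of the two surgery arcs lies in the shaded part of the state and the other one does not. The product of the four signs does not depend on the signs of the generators $\omega_A\varepsilon_A$. We use $\delta_f\omega_B$ for $\omega_A$ in the three states other than $B$. For $\varepsilon_A$ we use $\eta=\varepsilon_{B+f}$ if $f\in A$, and $\varepsilon_f\eta$ otherwise. Let $r$ and $s$ be the degrees of $\omega_B$ and $\eta$. The signs are then
\[
B+f\xrightarrow{\ (-1)^{r+s+1}\kappa\ }B+e+f\xrightarrow{\ (-1)^{r+1}\ }B+e,
\qquad
B+f\xrightarrow{\ (-1)^{s}\ }B\xrightarrow{\ \lambda\ }B+e,
\]
and their product is $\kappa\lambda$. The number $\lambda$ determines the cyclic order of the heads and tails of the two arrows on the circle, oriented as the boundary of the shaded part. It changes when one arrow is reversed. So $\lambda$ distinguishes the two types of ladybugs, and one of the two choices of $\kappa$ satisfies the condition for all ladybugs.
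\end{proof}

\section{A mapping cone for pretzel links}

Let $n_1,\dots,n_k$ be non-zero integers. The pretzel link $P(n_1,\dots,n_k)$ has a Tait graph consisting of a bottom and a top vertex, joined by $k$ paths which we call \emph{columns}. Column $i$ has $|n_i|$ edges, all oriented upwards. They are falling if $n_i>0$ and rising if $n_i<0$. The opposite convention gives the mirror image.

\begin{definition}
Let
\[
V=\Z[x_1,\dots,x_k]/(x_1^{|n_1|},\dots,x_k^{|n_k|}),\qquad \ell=x_1+\dots+x_k.
\]
The \emph{weight} of a monomial $x_1^{r_1}\cdots x_k^{r_k}$ is
\[
\#\{i\mid n_i>0,\ r_i=0\}-\#\{i\mid n_i<0,\ r_i=|n_i|-1\}.
\]
Let $V_{\geq t}$ be the span of the monomials of weight at least $t$, and let
\[
\Phi\colon V_{\geq0}\to V/V_{\geq1}
\]
be induced by multiplication with $\ell$.
\end{definition}

\begin{theorem}\label{thm:cone}
For $L=P(n_1,\dots,n_k)$ we have
\[
\rKh(L)\cong\Big(\ker\Phi\oplus\bigoplus_{t\geq2}V_{\geq t}\Big)\oplus\Big(\coker\Phi\oplus\bigoplus_{t\geq2}V/V_{\geq1-t}\Big).
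\]
The first bracket lies on one diagonal and the second on the next lower one. In particular, $\rKh(L)$ and $\coker\Phi$ have the same torsion.
\end{theorem}

We begin with a single column, with $n=|n_i|$ edges. Write $\delta_1,\dots,\delta_n$ for its elements of $P$. Their sum $\alpha$ is the top vertex minus the bottom vertex, so it is the same for all columns. Put $R=\Lambda(\alpha)$. Call the column \emph{full} in a state if all its edges are present. The states in which it is not full give a complex
\[
K_i=\bigoplus_{A\subsetneq\{1,\dots,n\}}\omega_A\varepsilon_A\,\Lambda(\delta_1,\dots,\delta_n)
\]
of free $R$-modules. We number its terms $K_i^0,\dots,K_i^{n-1}$, and let $o_i$ be the class of $\delta_1\cdots\delta_{n-1}$ modulo $\alpha$.

If $n_i<0$, reduction modulo $\alpha$ gives a map $\varphi_i\colon K_i^{n-1}\to\Z o_i$. If $n_i>0$, there is an element $\psi_i\in K_i^0/\alpha K_i^0$ whose component in the state without edge $r$ is $\varepsilon_ro_i$.

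\begin{lemma}\label{lm:column}
The complex $K_i$ is the direct sum of a contractible complex of $R$-modules and
\[
Rg_0\xrightarrow{\alpha}Rg_1\xrightarrow{\alpha}\cdots\xrightarrow{\alpha}Rg_{n-1},
\]
where all $g_r$ have the same exterior degree. If $n_i<0$, we can assume that $\varphi_i(g_{n-1})=o_i$ and that $\varphi_i$ vanishes on the contractible summand. If $n_i>0$, we can assume that $\psi_i=g_0$.
\end{lemma}

\begin{proof}
Adjoining the term $\Z\alpha o_i$ for the full state gives a tensor product of $n$ complexes $\Lambda(\delta)\to\delta\Lambda(\delta)$ if $n_i<0$, and of $n$ complexes $\delta\Lambda(\delta)\to\varepsilon\Lambda(\delta)$ if $n_i>0$. Its cohomology is $\Z$, at the end opposite to the full state. In both cases we get an exact sequence
\[
0\to\Z\to K_i^0\to\cdots\to K_i^{n-1}\to\Z\to0
\]
of $R$-modules, in which the first map has image in $\alpha K_i^0$. Continue $K_i$ to the left by the periodic resolution $\cdots\to R\to R\to\Z$. This gives a free resolution of $\Z$. Since $\mathrm{Tor}^R_r(\Z,\Z)=\Z$ for all $r\geq 0$, the complex $K_i/\alpha K_i$ has cohomology $\Z$ in each of its $n$ degrees.

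Gaussian elimination, carried out with homogeneous bases, therefore splits off a contractible summand and leaves one copy of $R$ in each degree. The remaining coboundaries are multiples of $\alpha$. By exactness they are $\pm\alpha$, and we can adjust the signs of the $g_r$. Both $\alpha$ and the coboundary raise the exterior degree by one, so the $g_r$ have equal degree. Finally, $\varphi_i$ induces an isomorphism from the top cohomology of $K_i$ onto $\Z o_i$, and $\alpha\psi_i$ generates the bottom cohomology. This gives the last two claims after a common change of sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $C_S$ be the part of $C$ in which $S$ is the set of full columns. For these states $\Theta_A=\Theta_S$ is generated by elements $\theta_i$, $i\in S$, with the single relation $\sum_{i\in S}\theta_i=0$. We have $C_\emptyset=K_1\otimes_R\cdots\otimes_RK_k$, and
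\[
C_S=\alpha\,\Lambda(\Theta_S)\otimes\bigotimes_{i\in S}\Z o_i\otimes\bigotimes_{i\notin S}K_i/\alpha K_i\qquad(S\neq\emptyset).
\]
All tensor products obey the Koszul sign rule for the exterior degree. Completing a rising column is the map $\alpha\varphi_i$ on $C_\emptyset$, and $\theta_i\varphi_i$ on the other $C_S$. Breaking a full falling column sets $\theta_i=0$ and replaces $o_i$ by $\psi_i$.

By Lemma \ref{lm:column} we may replace $K_i$ by $R\otimes V_i$, where $V_i=\Z[x_i]/(x_i^{|n_i|})$, the monomial $x_i^r$ stands for $g_r$, and the coboundary is $\alpha x_i$. Indeed, the complementary summand of $C$ has a filtration according to $S$ with contractible quotients. The operators $x_i$ are even, so they commute, and $C_\emptyset$ becomes $V\oplus\alpha V$.

To describe the new complex, let
\[
T_i=V_i\oplus\Z o_i\oplus\Z\theta_io_i,
\]
where $\theta_i$ acts as $0$ on $V_i$. Define $d$ on $T_i$ by $d(x_i^{|n_i|-1})=\theta_io_i$ if $n_i<0$, by $d(o_i)=x_i^0$ if $n_i>0$, and by $0$ on the other basis elements. Put
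\[
T=T_1\otimes\cdots\otimes T_k,\qquad\vartheta=\theta_1+\dots+\theta_k,\qquad Y=T/\vartheta T.
\]
Then $d$ and $\vartheta$ are anticommuting differentials on $T$. Our complex is the mapping cone $V\oplus\alpha Y$, with coboundary
\begin{equation}\label{eq:cone}
v\mapsto\alpha(\ell v+\varphi v),\qquad \alpha y\mapsto-\alpha\,dy,\qquad\text{where }\varphi=\sum_{n_i<0}\varphi_i.
\end{equation}

Next we compute $H(Y)$. Define a grading on $T_i$, called the \emph{level}, by giving level $-1$ to $o_i$ if $n_i<0$, level $1$ to $\theta_io_i$ if $n_i>0$, and level $0$ to all other basis elements. Then $d$ preserves the level on $T$ and $\vartheta$ raises it by one. So $Y$ is the direct sum of subcomplexes $Y_t$ of level $t$, and the part $T_{\geq t}$ of level at least $t$ is a subcomplex of $(T,d+\vartheta)$.

The cohomology of $(T,\vartheta)$ is $V$, in level $0$. Therefore the maps
\[
\pi_t\colon(T/T_{\geq t+1},d+\vartheta)\to(Y_t,d)\quad(t\leq0),\qquad
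\vartheta\colon(Y_t,-d)\to(T_{\geq t+1},d+\vartheta)\quad(t\geq1)
\]
are quasi-isomorphisms, where $\pi_t$ takes the component of level $t$. To see this, note that $\pi_t$ is surjective with $\vartheta$-acyclic kernel, while the second map is injective with $\vartheta$-acyclic cokernel.

Give $V_i$ the zero differential, and define even cochain maps $\iota_i,\iota_i'\colon V_i\to(T_i,d+\theta_i)$. They are the inclusion on monomials, with the following exceptions:
\[
\iota_i(x_i^{|n_i|-1})=\iota_i'(x_i^{|n_i|-1})=x_i^{|n_i|-1}-o_i\quad(n_i<0),\qquad
\iota_i'(x_i^0)=-\theta_io_i\quad(n_i>0).
\]
They are homotopic, because $(d+\theta_i)o_i=x_i^0+\theta_io_i$ for $n_i>0$. Hence so are their tensor products $\iota,\iota'\colon V\to T$.

For a monomial $v\in V_i$, the lowest level occurring in $\iota_i'(v)$ is the weight of $v$, and these lowest terms form a basis of $H(T_i,d)$. By the K\"unneth theorem, $\iota'$ maps $V_{\geq t}$ to $T_{\geq t}$ and is a quasi-isomorphism on the associated graded complexes. It follows that $H(Y_t)\cong V_{\geq t+1}$ for $t\geq1$, and that $\pi_t\iota$ induces an isomorphism $V/V_{\geq t+1}\cong H(Y_t)$ for $t\leq0$.

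From the definition of $\iota$ we have $\pi_0\iota(v)=v$ and $\pi_{-1}\iota(v)=-\varphi v$. The connecting homomorphism of the cone (\ref{eq:cone}) is thus
\[
V\to H(Y_0)\oplus H(Y_{-1})=V/V_{\geq1}\oplus V/V_{\geq0},\qquad v\mapsto(\ell v,-v).
\]
It has the same kernel and cokernel as $\Phi$. The kernel is free, so the long exact sequence gives the stated decomposition.

For the diagonals, note that $\alpha x_i$ has bidegree $(h,q)=(1,0)$. So $V$ lies on one diagonal and $\alpha V$ on the next lower one. The bigrading of $\alpha Y$ lifts to $T$, where both $d$ and $\vartheta$ lower $q/2-h$ by one, and the image of $\iota$ lies on the diagonal of $\alpha V$. Hence $H(Y_t)$ lies on the diagonal of $\alpha V$ for $t\leq0$, and on that of $V$ for $t\geq1$.
\end{proof}

\begin{remark}\label{rm:mirror}
Replacing each $n_i$ by $-n_i$ and each exponent $r_i$ by $|n_i|-1-r_i$ changes the sign of the weight and transposes the matrix of $\Phi$. So the torsion of $\coker\Phi$ is the same for a pretzel link and its mirror image.
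\end{remark}

\section{Pretzel links with one negative column}

\begin{theorem}\label{thm:three}
Let $p\geq2$ and $a_1,\dots,a_p\geq c\geq2$. Then $\rKh(P(a_1,\dots,a_p,-c))$ has a direct summand $\Z/c$. For $a\geq b\geq c$, the torsion subgroup of $\rKh(P(a,b,-c))$ is
\[
\begin{cases}
(\Z/c)^{\max(1,\,a-c)} & \text{if } b=c,\\
\Z/c\oplus\Z/(c^2-1) & \text{if } a=b=c+1,\\
(\Z/c)^2\oplus\Z/(c^2-1) & \text{otherwise.}
\end{cases}
\]
If $b=c$, then $\coker\Phi$ is finite.
\end{theorem}

\begin{proof}
Write $V=W[z]/(z^c)$ with $W=\Z[x_1,\dots,x_p]/(x_1^{a_1},\dots,x_p^{a_p})$, and $\ell=s+z$. Let $W_t$ be spanned by the monomials in which at least $t$ exponents are $0$. Then
\[
V_{\geq0}=\bigoplus_{r\leq c-2}Wz^r\oplus W_1z^{c-1},\qquad
V_{\geq1}=\bigoplus_{r\leq c-2}W_1z^r\oplus W_2z^{c-1}.
\]
The relations $\ell Wz^r$ with $r\leq c-2$ serve to replace $z$ by $-s$. This leaves
\[
\coker\Phi\cong W/(I+s^{c-1}W_2+s^cW_1),\qquad I=\sum_{r\leq c-2}s^rW_1.
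\]
Let $W^{(i)}$ be the subring generated by the variables other than $x_i$. Since it contains $s-x_i$, we have $\sum_{r\leq c-2}s^rW^{(i)}=\sum_{r\leq c-2}x_i^rW^{(i)}$. So $I$ is spanned by the monomials with some exponent at most $c-2$. In particular it contains $s^{c-1}W_2$, and $W/I$ is freely generated by the monomials divisible by $u=(x_1\cdots x_p)^{c-1}$. By the binomial theorem, the remaining relations are
\begin{equation}\label{eq:relations}
x_i^c\,g+c\,x_i^{c-1}(s-x_i)\,g=0\quad\text{in }W/I,
\end{equation}
where $g$ is a monomial in $W^{(i)}$.

These relations are homogeneous. In the degree of $u$, the first term of (\ref{eq:relations}) vanishes and the second is $0$ or $cu$. The value $cu$ occurs for $i=1$ and $g=u/(x_1^{c-1}x_2)$. This gives the summand $\Z/c$.

For $p=2$, write $x,y$ for the variables and divide by $u$. Then $\coker\Phi$ is the quotient of $\Z[x,y]/(x^{a-c+1},y^{b-c+1})$ by the subgroup generated by
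\[
c,\qquad xy^r+cy^{r+1},\qquad yx^r+cx^{r+1}\qquad(r\geq0).
\]
If $b=c$, then $y=0$. The generator $x$ is killed, and each of $1,x^2,\dots,x^{a-c}$ contributes $\Z/c$.

Now let $b>c$. Degree $0$ gives $\Z/c$ and degree $1$ gives $\Z/(c^2-1)$. In degree $2$ the relations are $xy+cy^2$ and $xy+cx^2$. The quotient is $0$, $\Z/c$ or $\Z\oplus\Z/c$, according as none, one or both of $x^2,y^2$ are non-zero. In each higher degree, a relation which is not zero has a non-zero first term. This term has coefficient $1$ and does not occur in the other relation, so the quotient is free.
\end{proof}

\begin{example}
For all $n\geq2$, the torsion of both $P(n,n,-n)$ and $P(n+1,n,-n)$ is a single copy of $\Z/n$, lying off the diagonal which carries the free part. For the torus knot $T(3,4)=P(3,3,-2)$ the torsion is $\Z/2\oplus\Z/3$; compare \cite{Sh,Sc}.
\end{example}

\begin{example}\label{ex:split}
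Batson and Seed \cite{BS} proved that, over any field, the dimension of the even Khovanov homology of a link is at least the product of the dimensions for its components. Consider $P(n,2,-2)$ with $n\geq3$ odd, whose components are an unknot and a $(2,n)$-torus knot. The numbers of monomials of weight $2$, $1$ and $-1$ are $1$, $n+1$ and $n-1$, and all others have weight $0$. Since $\coker\Phi$ is a finite $2$-group, $\ker\Phi$ has rank $3$ and $\rKh$ has rank $4$.

In characteristic different from $2$, the unreduced odd homology of this link therefore has dimension $8$. The product for its components is $4n$, since the unreduced odd homology of an alternating knot $K$ has dimension $2\det K$. So the inequality fails in the odd theory, by an arbitrarily large factor.
\end{example}

\section{Quasi-alternating pretzel links}

A column with $n_i=\pm1$ only shifts the weights on $V$. We therefore change notation, and let $n_1,\dots,n_k$ be the parameters of absolute value at least $2$. Let $e$ be the sum of the parameters $\pm1$. Let $\mu_i\in(0,1)$ be the fractional part of $1/n_i$, and put
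\[
j=\#\{i\mid n_i<0\}-e.
\]
The link is the Montesinos link with fractions $\mu_1,\dots,\mu_k$ and $-j$ further half twists. Passing to the mirror image replaces $\mu_i$ by $1-\mu_i$ and $j$ by $k-j$.

If $k\leq2$, the link has at most two bridges, so it is alternating, and quasi-alternating unless it is split. For $k\geq3$ we use the following result of \cite{CK,Gr}, stated as in \cite[Thm.~1]{Is}. The link is quasi-alternating in each of these cases:
\begin{enumerate}
\item[(Q1)] $j\leq0$ or $j\geq k$;
\item[(Q2)] $j=1$ and $\mu_i+\mu_l>1$ for some $i\neq l$;
\item[(Q3)] $j=k-1$ and $\mu_i+\mu_l<1$ for some $i\neq l$.
\end{enumerate}
We have to find torsion in all other cases.

Give each monomial of $V_i$ a \emph{height} in $\{0,1\}$. If $n_i>0$, only $x_i^0$ has height $1$. If $n_i<0$, only $x_i^{|n_i|-1}$ has height $0$. Heights add under products, and the weight of a monomial of $V$ is its height minus $j$. Let $V^t$ be the span of the monomials of height $t$.

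Write multiplication by $x_i$ as $N_i+M_i$, where $N_i$ preserves the height and $M_i$ lowers it by one. Operators with different indices commute, and $M_i^2=0$. Let $N=\sum N_i$ and $M=\sum M_i$, and let $M^{(r)}$ be the $r$-th elementary symmetric polynomial in the $M_i$. Then
\[
M^2=2M^{(2)},\qquad MM^{(2)}=3M^{(3)},\qquad NM+MN\equiv E\bmod2,
\]
where $E=\sum E_i$ and $E_i=N_iM_i+M_iN_i$.

There are two kinds of columns. If $\mu_i\leq1/2$, that is, if $n_i\geq2$ or $n_i=-2$, then
\[
M_i(1)=x_i,\qquad E_i(1)=x_i^2.
\]
If $\mu_i>1/2$, that is, if $n_i=-c\leq-3$, then
\[
M_i(x_i^{c-2})=x_i^{c-1},\qquad E_i(x_i^{c-3})=x_i^{c-1}.
\]
In both cases the operators vanish on the other monomials of $V_i$. In particular $E_i^2=0$, so that $E^2\equiv0\bmod2$.

\begin{lemma}\label{lm:criterion}
Suppose there are $w\in V^{j+2}$ and a homomorphism $f\colon V^{j-1}\to\Z/2$ with $fE=0$ and $f(M^{(3)}w)=1$. Then $\coker\Phi$ has a direct summand $\Z/2$.
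\end{lemma}

\begin{proof}
Identify $V/V_{\geq1}$ with $\bigoplus_{t\leq j}V^t$. The image of $\Phi$ is spanned by the $Mx$ with $x\in V^{j+1}$ and the $Ny+My$ with $y\in V^j$. Define a homomorphism $g$ to $\Z/2$ as $fM$ on $V^j$, as $fN$ on $V^{j-1}$, and as $0$ in lower heights. Then
\[
g(Mx)=f(M^2x)=0,\qquad g(Ny+My)=f(Ey)=0,
\]
so $g$ is defined on $\coker\Phi$. The element $v=M^{(2)}w\in V^j$ satisfies $2v=\Phi(Mw)$ and $g(v)=3f(M^{(3)}w)=1$.
\end{proof}

\begin{lemma}\label{lm:threesmall}
Suppose $k\geq 3$ and $\mu_1,\mu_2,\mu_3\leq1/2$. If $2\leq j\leq k-2$, or if $j=1$ and all $\mu_i\leq1/2$, then $\coker\Phi$ has a direct summand $\Z/2$.
\end{lemma}

\begin{proof}
Let $X=V_4\otimes\cdots\otimes V_k\otimes\Z/2$, graded by height. We have $X^{j-1}\neq0$, since $0\leq j-1\leq k-3$. We claim that $E'=\sum_{i\geq4}E_i$ does not map $X^j$ onto $X^{j-1}$.

If $j=1$, then $x_4\cdots x_k$ is not in the image, as every monomial in the image of $E_i$ contains $x_i^2$. Let $j\geq2$. There is nothing to prove if $E_i=0$ for all $i\geq4$. Otherwise some such $E_i$ is non-zero on a monomial of height $j-1$. Different $E_i$ change different exponents, so $E'$ is non-zero on this monomial as well. Since $(E')^2=0$ on $X$, the monomial is not in the image of $E'$. This proves the claim.

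Choose $f'\colon X^{j-1}\to\Z/2$ with $f'E'=0$, and a monomial $w$ in $x_4,\dots,x_k$ with $f'(w)=1$. Define $f(x_1x_2x_3v)=f'(v)$ for monomials $v\in X^{j-1}$, and $f=0$ on the other monomials of $V^{j-1}$. Then $fE'=0$, and $fE_i=0$ for $i\leq3$. As an element of $V$, the monomial $w$ has height $j+2$, and
\[
f(M^{(3)}w)=f(M_1M_2M_3w)=1.
\]
Now apply Lemma \ref{lm:criterion}.
\end{proof}

\begin{lemma}\label{lm:twotwo}
Suppose $k=4$, $j=2$ and $\mu_1,\mu_2\leq1/2<\mu_3,\mu_4$. Then $\coker\Phi$ has a direct summand $\Z/2$.
\end{lemma}

\begin{proof}
Write $n_3=-c$ and $n_4=-d$ with $c,d\geq3$. Let $f$ take the value $1$ on the two monomials
\[
x_1x_2x_3^{c-1}x_4^{d-3}\qquad\text{and}\qquad x_1x_2x_3^{c-3}x_4^{d-1},
\]
and $0$ on all other monomials of height $1$. The only monomial whose image under $E$ involves either of them is $x_1x_2x_3^{c-3}x_4^{d-3}$, and this image is their sum. So $fE=0$. The monomial $w=x_3^{c-2}x_4^{d-3}$ has height $4$, and $M^{(3)}w=x_1x_2x_3^{c-1}x_4^{d-3}$. Again Lemma \ref{lm:criterion} applies.
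\end{proof}

\begin{theorem}\label{thm:main}
A non-split pretzel link is quasi-alternating if and only if its integral odd Khovanov homology is torsion free.
\end{theorem}

\begin{proof}
Quasi-alternating links have torsion free odd Khovanov homology by \cite[\S5]{ORS}. Conversely, let $L$ be a non-split pretzel link which is not quasi-alternating. Then $k\geq3$ and none of (Q1)--(Q3) holds. By Theorem \ref{thm:cone} it suffices to find torsion in $\coker\Phi$. This group does not depend on the order of the columns, and by Remark \ref{rm:mirror} we may pass to the mirror image.

Suppose first that $2\leq j\leq k-2$. If at least three of the $\mu_i$ are at most $1/2$, we use Lemma \ref{lm:threesmall}. If at least three are at least $1/2$, we use the same lemma for the mirror image. Otherwise $k=4$ and $j=2$, with two of the $\mu_i$ on each side of $1/2$. This is the case of Lemma \ref{lm:twotwo}.

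Up to mirror image, it remains to consider $j=1$, with $\mu_i+\mu_l\leq1$ for all $i\neq l$. If all $\mu_i\leq1/2$, we use Lemma \ref{lm:threesmall}. If not, we may assume $n_k=-c\leq-3$. For $i<k$ we then have $\mu_i\leq1/c$, which means $n_i\geq c$. Since $j=1$, the weights on $V$ are those of $P(n_1,\dots,n_{k-1},-c)$, and Theorem \ref{thm:three} gives a summand $\Z/c$.
\end{proof}

\begin{remark}
The proof finds torsion whenever $k\geq3$ and (Q1)--(Q3) all fail. So it also shows that these conditions are necessary, which is the main part of Greene's classification. Theorem \ref{thm:main} does not extend to all Montesinos links. The Montesinos knot $11n50$ has thin and torsion free odd Khovanov homology, but it is not quasi-alternating \cite{Gr}.
\end{remark}

\end{document}
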